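\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{thm}[conj]{Theorem}
\newtheorem{lem}[conj]{Lemma}
\newtheorem{rem}[conj]{Remark}

\begin{document}
\title{\Large On Tverberg's conjecture for two parts: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tverberg's transversal conjecture is a common extension of his
partition theorem and of the central transversal theorem. Vre\'cica
proved it for partitions into two parts, in a continuous form, by
computing a Stiefel--Whitney class.

In this note we give a short elementary proof of his theorem. We
describe the required flat by scalar equations, each odd or even in
every variable, and solve them by a double count on a cubical grid.
The proof needs no algebraic topology, not even the Borsuk--Ulam
theorem, and no general position argument.
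\end{abstract}

\section{Introduction}

Rado's centerpoint theorem and the Ham sandwich theorem are the two
extreme cases of the central transversal theorem of \v Zivaljevi\'c
and Vre\'cica \cite{zv} and Dol'nikov \cite{d}.

\begin{thm}
\label{ZV}
For any $k+1$ Borel probability measures on $\mathbb R^d$, where
$0\leq k<d$, one can find a $k$-flat such that each of the measures
gives mass at least $1/(d-k+1)$ to each closed halfspace containing it.
\end{thm}

For $k=0$ this has a discrete counterpart, due to Tverberg \cite{t}.

\begin{thm}
\label{T}
Any $(r-1)(d+1)+1$ points of $\mathbb R^d$ admit a partition into $r$
parts whose convex hulls have a common point.
\end{thm}

The counterpart for general $k$ is the subject of {\bf Tverberg's
conjecture}, also called the Tverberg--Vre\'cica conjecture \cite{tv}.

\begin{conj}
\label{Tc}
Suppose that $0\leq k<d$ and that $P_i\subset\mathbb R^d$ has
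$(r_i-1)(d-k+1)+1$ points, $i=0,\dots,k$. Then each $P_i$ admits a
partition into $r_i$ parts such that a single $k$-flat meets the convex
hulls of all the parts.
\end{conj}

After the first cases in \cite{tv}, \v Zivaljevi\'c \cite{z} used
parametrized index theory to prove the conjecture when $d$ and $k$ are
odd and all $r_i$ equal the same odd prime. Vre\'cica \cite{v} proved
it for $r_0=\cdots=r_k=2$. He showed that a vector bundle has non-zero
top Stiefel--Whitney class, using Poincar\'e duality and a section with
one transversal zero. Karasev \cite{k} covered all cases in which the
$r_i$ are powers of one prime $p$ and $p(d-k)$ is even, and
Blagojevi\'c, Matschke and Ziegler \cite{bmz} gave another proof and,
for primes, a colored version. These two papers also contain
Vre\'cica's theorem. They rely on equivariant cohomology and on Euler
classes of bundles over the Grassmann manifold.

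Our purpose is to prove Vre\'cica's theorem from first principles. We
reduce it to a system of equations on a product of spheres whose
pattern of parities is triangular. We then solve every such system by
a double count like the one in Sperner's lemma.

Several ingredients are borrowed. Manta and Sober\'on \cite{ms}
simplified the proof of Theorem \ref{ZV} by working with a frame
normal to the flat. Taking the frame vectors from spheres of
decreasing dimension, with orthogonality among the equations, comes
from Chan, Chen, Frick and Hull \cite{ccfh}. The statement of Lemma
\ref{zero} below is a special case of results of Fadell and Husseini
\cite{fh} and of Ramos \cite{r}. Our induction over hemispheres follows
Ramos, and for one sphere it goes back to Tucker and Fan \cite{f}. What
we add is the reduction of Vre\'cica's theorem to this lemma, and a
proof of the lemma in which a one-line rule for marking cells replaces
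the generic piecewise linear approximations of \cite{r}.

\section{The result}

For two parts, Conjecture \ref{Tc} reads as follows.

\begin{thm}[Vre\'cica]
\label{linear}
Suppose that $0\leq k<d$ and that $P_0,\dots,P_k\subset\mathbb R^d$
have $d-k+2$ points each. Then each $P_i$ admits a partition into two
parts such that a single $k$-flat meets the convex hulls of all $2k+2$
parts.
\end{thm}

Let $\Delta$ be the simplex of dimension $d-k+1$. Theorem \ref{linear}
follows by applying the next statement, the main theorem of \cite{v},
to affine maps which take the vertices of $\Delta$ onto the sets $P_i$.

\begin{thm}[Vre\'cica]
\label{main}
Suppose that $0\leq k<d$ and that
$\varphi_0,\dots,\varphi_k:\Delta\to\mathbb R^d$ are continuous. Then
there is a $k$-flat $F$ such that, for each $i$, the simplex $\Delta$
has two disjoint faces whose images under $\varphi_i$ both meet $F$.
\end{thm}

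\noindent
{\bf Proof:}
Put $m=d-k$. Throughout, the sphere $S^n$ is the boundary of the cube
$[-1,1]^{n+1}$. Appending zero coordinates gives inclusions
$\mathbb R^1\subset\mathbb R^2\subset\cdots$ and
$S^0\subset S^1\subset\cdots$.

Take $\Delta$ to be the standard simplex in $\mathbb R^{m+2}$. We use
the map $p:S^m\to\Delta$ familiar from the topological Radon theorem
(compare \cite{bz}). Given $x\in S^m$, append one coordinate to make
the sum of the coordinates zero, replace the negative coordinates by
zeros, and rescale to make the sum $1$. A non-zero vector with sum zero
has a positive coordinate, so $p$ is well defined and continuous. The
points $p(x)$ and $p(-x)$ have disjoint supports, that is, they lie in
disjoint faces. Splitting $\varphi_i\circ p$ into its odd part $a_i$
and its even part $b_i$, we have
$$\varphi_i(p(\pm x))=b_i(x)\pm a_i(x).$$

We look for points $x_0,\dots,x_k\in S^m$ and vectors
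$u_j\in S^{d-j}\subset\mathbb R^d$, $j=1,\dots,m$, which satisfy the
following equations. Each equation is assigned to one of the variables.
$$
\begin{array}{lll}
\mbox{to } x_i: & \langle u_j,\,a_i(x_i)\rangle=0, & j=1,\dots,m;\\[3pt]
\mbox{to } u_j: & \langle u_j,\,b_i(x_i)-b_0(x_0)\rangle=0,\quad & i=1,\dots,k;\\[3pt]
\mbox{to } u_j: & \langle u_j,\,u_l\rangle=0, & l=j+1,\dots,m.
\end{array}
$$
A solution proves the theorem. By the third line the non-zero vectors
$u_j$ are pairwise orthogonal, so
$F=b_0(x_0)+\{u_1,\dots,u_m\}^{\perp}$ is a $k$-flat. By the first two
lines, $F$ contains all the points $b_i(x_i)\pm a_i(x_i)$.

The variable $x_i$ receives $m$ equations and $u_j$ receives
$k+(m-j)=d-j$, in each case the dimension of its sphere. Order the
variables as $x_0,\dots,x_k,u_1,\dots,u_m$. Then each left-hand side is
odd in its own variable, even in the earlier ones, and odd or even in
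each later one. Hence the following lemma provides a solution.
\hfill $\square$

\begin{lem}
\label{zero}
Let $X=S^{n_1}\times\cdots\times S^{n_s}$, with points
$(z_1,\dots,z_s)$. Suppose that to each variable $z_i$ there are
assigned $n_i$ continuous functions $X\to\mathbb R$, each of them odd
in $z_i$, even in every $z_j$ with $j<i$, and odd or even in every
$z_j$ with $j>i$. Then all these functions have a common zero.
\end{lem}

\noindent
{\bf Proof:}
List the functions as $f_1,\dots,f_N$, first those of $z_1$, then those
of $z_2$, and so on. Thus $N=\dim X$. For a positive integer $q$, the
coordinate grid of mesh $1/q$ divides $X$ into closed cubes of
dimensions $0,\dots,N$, which we call cells. The maps
$\tau_j:z_j\mapsto-z_j$ permute the cells. The group they generate acts
freely on the cells, since it acts freely on their centers.

\medskip\noindent
{\it The marking.}
For $t=1,\dots,N$, call a $(t-1)$-cell positive or negative according
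to the sign of $f_t$ at its center. Then $\tau_j$ preserves the signs
of the $(t-1)$-cells if $f_t$ is even in $z_j$, and reverses them if
$f_t$ is odd in $z_j$. If $f_t$ vanishes at the centers of an orbit of
cells, give one of them an arbitrary sign and extend to the orbit by
this rule. Now mark all vertices and, successively for $t=1,\dots,N$,
\begin{center}
{\it mark a $t$-cell if it has an odd number of positive marked facets.}
\end{center}

Every $t$-cell with $t\geq1$ has an even number of marked facets. For
$t=1$ there are two. For $t\geq2$ their number has, by the rule, the
parity of the number of pairs $(\sigma,\rho)$, where $\sigma$ is a
facet of the cell and $\rho$ is a positive marked facet of $\sigma$.
This is even, since each $(t-2)$-face of a $t$-cube lies in exactly two
facets.

So the rule is unchanged if ``positive'' is replaced by ``negative''.
By induction on $t$, this has two consequences. First, {\it every
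$\tau_j$ takes marked cells to marked cells}. Second, {\it a marked
$t$-cell contains a zero of each of $f_1,\dots,f_t$}. Indeed, such a
cell has marked facets of both signs. These contain zeros of
$f_1,\dots,f_{t-1}$, and $f_t$ vanishes somewhere on the segment
joining their centers.

\medskip\noindent
{\it The count.}
Let $H^l$ be the half of $S^l\subset\mathbb R^{l+1}$ on which the last
coordinate is non-negative. Then $H^0$ is a point, and for $l\geq1$ the
set $H^l$ is an $l$-ball with boundary $H^{l-1}\cup(-H^{l-1})$. For
$t=0,\dots,N$ put
$$C_t=H^{l_1}\times\cdots\times H^{l_s},$$
where $l_j$ is the number of functions among $f_1,\dots,f_t$ assigned
to $z_j$. This is a $t$-ball made of cells. Its boundary consists of
the pieces $D_j$ and $\tau_jD_j$, for those $j$ with $l_j>0$, where
$D_j$ is obtained from $C_t$ by lowering $l_j$ by one. No two pieces
share a $(t-1)$-cell.

We claim that {\it $C_t$ contains an odd number of marked $t$-cells}.
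This holds for the vertex $C_0$. For $t\geq1$, count the pairs formed
by a $t$-cell of $C_t$ and a positive marked facet of it. A
$(t-1)$-cell of $C_t$ lies in one $t$-cell of $C_t$ if it is on the
boundary, and in two otherwise. Therefore, modulo $2$,
$$\#\{\mbox{marked $t$-cells in } C_t\}\equiv
\#\{\mbox{positive marked $(t-1)$-cells in }\partial C_t\}.$$
Let $f_t$ be assigned to $z_i$, and consider what the pieces contribute
to the right-hand side. For $j>i$ there are no pieces, as $l_j=0$. For
$j<i$ the map $\tau_j$ preserves marks and signs, so $D_j$ and
$\tau_jD_j$ contribute equally and cancel. The map $\tau_i$ preserves
marks and reverses signs, so $D_i$ and $\tau_iD_i$ together contribute
the number of all marked $(t-1)$-cells in $D_i=C_{t-1}$. This is odd by
induction, and the claim follows.

In particular, for every $q$ there is a marked $N$-cell. It has
diameter $\sqrt N/q$ and contains a zero of each of $f_1,\dots,f_N$. As
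$q\to\infty$, a subsequence of these cells converges to a point of the
compact set $X$, and this point is a common zero. \hfill $\square$

\begin{rem}
{\rm The argument applies to any continuous maps
$S^{d-k}\to\mathbb R^d$ in place of the $\varphi_i\circ p$. For $k=0$
it therefore proves both the Borsuk--Ulam theorem and the topological
Radon theorem of Bajm\'oczy and B\'ar\'any \cite{bb}.}
\end{rem}

\begin{rem}
{\rm The marking rule has a classical origin, although the proof does
not depend on it. It is the connecting homomorphism of the transfer
sequence of a double cover (compare \cite[Section 2.B]{h}), written out
on cubical cochains. Other uses of cubical cochains for theorems of
Borsuk--Ulam type can be found in \cite{i}.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{bb} E. G. Bajm\'oczy, I. B\'ar\'any, On a common
generalization of Borsuk's and Radon's theorem, {\it Acta Math. Acad.
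Sci. Hungar.} 34 (1979), 347--350.

\bibitem{bmz} P. V. M. Blagojevi\'c, B. Matschke, G. M. Ziegler,
Optimal bounds for a colorful Tverberg--Vre\'cica type problem, {\it
Adv. Math.} 226 (2011), 5198--5215.

\bibitem{bz} P. V. M. Blagojevi\'c, G. M. Ziegler, Beyond the
Borsuk--Ulam theorem: the topological Tverberg story, arXiv:1605.07321.

\bibitem{ccfh} Y. H. Chan, S. Chen, F. Frick, J. T. Hull, Borsuk--Ulam
theorems for products of spheres and Stiefel manifolds revisited, {\it
Topol. Methods Nonlinear Anal.} 55 (2020), 553--564; arXiv:1902.00935.

\bibitem{d} V. L. Dol'nikov, A generalization of the ham sandwich
theorem, {\it Math. Notes} 52 (1992), 771--779.

\bibitem{fh} E. Fadell, S. Husseini, An ideal-valued cohomological
index theory with applications to Borsuk--Ulam and Bourgin--Yang
theorems, {\it Ergodic Theory Dynam. Systems} 8$^*$ (1988), 73--85.

\bibitem{f} K. Fan, A generalization of Tucker's combinatorial lemma
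with topological applications, {\it Ann. of Math.} 56 (1952), 431--437.

\bibitem{h} A. Hatcher, {\it Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem{i} N. V. Ivanov, Cubes and cubical chains and cochains in
combinatorial topology, arXiv:2012.13104.

\bibitem{k} R. N. Karasev, Tverberg's transversal conjecture and
analogues of nonembeddability theorems for transversals, {\it Discrete
Comput. Geom.} 38 (2007), 513--525.

\bibitem{ms} M. N. Manta, P. Sober\'on, Generalizations of the Yao--Yao
partition theorem and the central transversal theorem,
arXiv:2107.06233.

\bibitem{r} E. A. Ramos, Equipartition of mass distributions by
hyperplanes, {\it Discrete Comput. Geom.} 15 (1996), 147--167.

\bibitem{t} H. Tverberg, A generalization of Radon's theorem, {\it J.
London Math. Soc.} 41 (1966), 123--128.

\bibitem{tv} H. Tverberg, S. Vre\'cica, On generalizations of Radon's
theorem and the ham sandwich theorem, {\it European J. Combin.} 14
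(1993), 259--264.

\bibitem{v} S. T. Vre\'cica, On Tverberg's conjecture,
arXiv:math/0207011; {\it Discrete Comput. Geom.} 29 (2003), 505--510.

\bibitem{z} R. T. \v Zivaljevi\'c, The Tverberg--Vre\'cica problem and
the combinatorial geometry on vector bundles, {\it Israel J. Math.} 111
(1999), 53--76.

\bibitem{zv} R. T. \v Zivaljevi\'c, S. T. Vre\'cica, An extension of
the ham sandwich theorem, {\it Bull. London Math. Soc.} 22 (1990),
183--186.

\end{thebibliography}

\end{document}
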